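\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\LC}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\opp}{\op{i}}
\newcommand{\id}{\op{id}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\SL}{\op{SL}}

\title[Continuity of limit cones]{Continuity of limit cones of Anosov subgroups:\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a $\theta$-Anosov subgroup, with reductive Zariski closure, of a connected semisimple real algebraic group. Dey and Oh proved that its limit cone is continuous under deformation if the subgroup is $\theta$-convex, and that this hypothesis cannot be dropped. We give a short proof of both assertions by linear algebra. A norm identity for rank-one matrices and an induction on word length take the place of the local-to-global principle for Morse quasigeodesics.
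\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ denotes a connected semisimple real algebraic group. Fix a Cartan subspace $\fa$ of its Lie algebra and a closed Weyl chamber $\fa^+\subset\fa$. We write $\Pi$ for the simple roots, $\W$ for the Weyl group, $\opp$ for the opposition involution, and $\mu:G\to\fa^+$ for the Cartan projection. Following Benoist \cite{Be}, one attaches to a subgroup $\Ga<G$ the closed cone
$$\LC_\Ga=\Big\{\lim_{k\to\infty} t_k\mu(\ga_k): t_k\to 0^+,\ \ga_k\in\Ga\Big\}\subset\fa^+,$$
called its \emph{limit cone}. The purpose of this paper is to give an elementary proof of the theorem of Dey and Oh \cite{DO} on the behavior of this cone under deformation.

Let $\theta\subset\Pi$ be non-empty. Suppose that $\Ga<G$ has a finite symmetric generating set $S$, with word length $|\cdot|$. A homomorphism $\sigma:\Ga\to G$ is \emph{$\theta$-Anosov} if, for some $c,C>0$,
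\begin{equation}\label{anosov}
\alpha(\mu(\sigma(\ga)))\ge c|\ga|-C\quad\text{for all $\alpha\in\theta$ and $\ga\in\Ga$.}
\end{equation}
The subgroup $\Ga$ is $\theta$-Anosov if its inclusion $\id_\Ga$ is. As in \cite{DO}, Anosov subgroups are understood not to be virtually cyclic.

\subsection*{Convexity implies continuity}
Let $\W_\theta<\W$ be the pointwise stabilizer of $\bigcap_{\beta\in\Pi-\theta}\ker\beta$. The subgroup $\Ga$ is \emph{$\theta$-convex} if $\W_{\theta\cup\opp(\theta)}\LC_\Ga$ is a convex subset of $\fa$. We give $\Hom(\Ga,G)$ the topology of pointwise convergence, and we compare closed cones by the Hausdorff distance between their intersections with the unit sphere.

\begin{theorem}[{Dey--Oh, \cite[Theorem 1.1]{DO}}]\label{main}\
\begin{enumerate}
\item If $\Ga<G$ is $\theta$-Anosov, $\theta$-convex, and has reductive Zariski closure, then $\sigma\mapsto\LC_{\sigma(\Ga)}$ is continuous at $\id_\Ga\in\Hom(\Ga,G)$.
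\item For $G=\SL(4,\R)$ and a suitable $\theta$, there is a $\theta$-Anosov subgroup $\Ga$ with reductive Zariski closure such that $\Ga$ is not $\theta$-convex and $\sigma\mapsto\LC_{\sigma(\Ga)}$ is discontinuous at $\id_\Ga$.
\end{enumerate}
\end{theorem}

Let $\sigma_n\to\id_\Ga$. Since the unit sphere is compact, the convergence $\LC_{\sigma_n(\Ga)}\to\LC_\Ga$ amounts to two statements:
\begin{itemize}
\item[(L)] $\op{dist}(v,\LC_{\sigma_n(\Ga)})\to0$ for every $v\in\LC_\Ga$;
\item[(U)] every accumulation point of a sequence $v_n\in\LC_{\sigma_n(\Ga)}$ lies in $\LC_\Ga$.
\end{itemize}
We prove (L) in Proposition \ref{lower} and (U) in Theorem \ref{upper}. Part (2) is proved in section \ref{example}.

Special cases of part (1) were known earlier. Kassel \cite{Ka} treated convex cocompact subgroups of rank-one subgroups of $G$. For $\theta=\Pi$, see Sambarino \cite{Sa} and Breuillard--Sert \cite[Theorem 1.7]{BS}; see also the later work of Danciger--Gu\'eritaud--Kassel \cite{DGK} on products of copies of $\op{PSL}(2,\R)$. The only proof of the general case that we know is the one in \cite{DO}. It obtains (U) from the Morse property of Anosov subgroups and the local-to-global principle of Kapovich--Leeb--Porti \cite{KLP}, applied to specially constructed cones. For (L) and for part (2), it uses Benoist's theorem on limit cones of Zariski dense subgroups.

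None of these results is used here. We need nothing about Anosov subgroups beyond the inequality \eqref{anosov}, not even the hyperbolicity of $\Ga$ or the openness of the Anosov condition. Apart from textbook facts, our only input is the existence of the fundamental representations of $G$ (Theorem \ref{tits}).

\subsection*{Linear growth is an open condition}
Fix a $\W$-invariant inner product on $\fa$, and use the dual one on $\fa^*$. We call $\phi\in\fa^*$ \emph{$\theta$-adapted} if
$$\langle\phi,\beta\rangle\le0\quad\text{for all }\beta\in\Pi-\theta.$$
These forms make up a convex cone. The cone contains $\theta$, because distinct simple roots have non-positive inner product. We deduce (U) from the following statement by separating a point from a convex set.

\begin{theorem}\label{open}
Let $\Ga<G$ be $\theta$-Anosov, and let $\phi$ be a $\theta$-adapted form with
$$\liminf_{|\ga|\to\infty}\frac{\phi(\mu(\ga))}{|\ga|}>0 .$$
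Then there are $c,C>0$ and a neighborhood $\mathcal O$ of $\id_\Ga$ in $\Hom(\Ga,G)$ such that
$$\psi(\mu(\sigma(\ga)))\ge c|\ga|-C\quad\text{for all $\psi\in\theta\cup\{\phi\}$, $\sigma\in\mathcal O$ and $\ga\in\Ga$.}$$
\end{theorem}

In particular, every $\sigma\in\mathcal O$ is $\theta$-Anosov and so has discrete image. This recovers the stability theorem of Labourie \cite{La} and Guichard--Wienhard \cite{GW}.

The idea of the proof is as follows. Each fundamental weight, composed with $\mu$, is a multiple of the logarithm of an operator norm, so it is subadditive. The weights indexed by $\theta$ are even additive along geodesic words, up to a bounded error, because a matrix with a large singular value gap is nearly of rank one. Hence $\phi\circ\mu$ is superadditive up to a bounded error whenever $\phi$ is $\theta$-adapted, and its linear growth can be certified on a finite ball of $\Ga$. Since the roots in $\theta$ are themselves $\theta$-adapted, the same induction maintains the gap on which it relies.

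Several ingredients have precedents. Comparing the Cartan projection of a word with those of its pieces is Kassel's strategy in \cite{Ka}. Almost additivity in the presence of a gap is a known consequence of the Bochi--Gourmelon theorem \cite{BG}, which Bochi--Potrie--Sambarino \cite{BPS} applied to Anosov representations; see \cite{QTZ} for explicit bounds. The telescoping proof in section \ref{additive} is in the spirit of the avalanche principle \cite{GS,DK}. The closest relative of Theorem \ref{open} is the openness of the condition that $|\omega(w\mu(\ga))|$ grow linearly for all $w\in\W$, where $\omega\in\fa^*$ is fixed. That result is due to Kassel--Tholozan \cite{KT}, who reduce it to the stability of Anosov representations, and to Davalo--Riestenberg \cite{DR}, who use Finsler bisectors.

\section{Cartan projections and reductive Zariski closures}

Let $\la:G\to\fa^+$ be the Jordan projection. Recall that $\mu$ and $\la$ are continuous, that $\mu(g^{-1})=\opp(\mu(g))$, and that $\la(g)=\lim_n\mu(g^n)/n$. The last formula shows that $\la(\Ga)\subset\LC_\Ga$ for every subgroup $\Ga<G$.

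\subsection*{Fundamental representations}
The following classical theorem turns estimates on $\mu$ into estimates on matrices. For $G=\SL(d,\R)$, the representations in question are the exterior powers of $\R^d$.

\begin{theorem}[{Tits \cite{Ti}; see \cite[Chapter 6]{BQ} and \cite[Section 3]{GGKW}}]\label{tits}
For each $\alpha\in\Pi$ there exist an algebraic representation $\tau_\alpha$ of $G$ on a Euclidean space, and a positive multiple $\chi_\alpha$ of the fundamental weight of $\alpha$, such that for every $g\in G$ the two largest singular values of $\tau_\alpha(g)$ are
$$e^{\chi_\alpha(\mu(g))}\quad\text{and}\quad e^{\chi_\alpha(\mu(g))-\alpha(\mu(g))}.$$
\end{theorem}

The $\chi_\alpha$ form a basis of $\fa^*$ and are non-negative on $\fa^+$. We have $\langle\chi_\alpha,\alpha\rangle>0$, and $\langle\chi_\alpha,\beta\rangle=0$ for $\beta\in\Pi-\{\alpha\}$. Thus
\begin{equation}\label{signs}
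\phi=\sum_{\beta\in\Pi}c_\beta\chi_\beta\ \text{ is $\theta$-adapted}\iff c_\beta\le0\ \text{ for all }\beta\in\Pi-\theta .
\end{equation}
Writing $\|\cdot\|$ for the operator norm and $r(\cdot)$ for the spectral radius, we have
$$\log\|\tau_\alpha(g)\|=\chi_\alpha(\mu(g))\quad\text{and}\quad \log r(\tau_\alpha(g))=\chi_\alpha(\la(g)),$$
the second identity by Gelfand's formula. Hence, for all $\alpha\in\Pi$ and $g,h\in G$,
\begin{equation}\label{sub}
\chi_\alpha(\la(gh))\le\chi_\alpha(\mu(gh))\le\chi_\alpha(\mu(g))+\chi_\alpha(\mu(h)).
\end{equation}
In particular, $\|\mu(\ga)\|=O(|\ga|)$ on any finitely generated subgroup.

\subsection*{Cartan projections are close to Jordan projections}
The next lemma is due to Benoist \cite{Be}, building on Abels--Margulis--Soifer \cite{AMS}; see also \cite{GGKW}. We include a short proof based on the classical non-degeneracy of the trace form.

\begin{lemma}\label{jordan}
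If $\Ga<G$ has reductive Zariski closure, then $\mu(\Ga)$ lies within bounded distance of $\la(\Ga)$.
\end{lemma}

\begin{proof}
Let $\tau=\bigotimes_{\alpha\in\Pi}\tau_\alpha$ and $\chi=\sum_{\alpha\in\Pi}\chi_\alpha$, so that
$$\log\|\tau(g)\|=\chi(\mu(g))\quad\text{and}\quad\log r(\tau(g))=\chi(\la(g)).$$
Let $E$ be the algebra spanned by $\tau(\Ga)$. By hypothesis $\tau|_\Ga$ is completely reducible, so $E$ is semisimple. The kernel of the bilinear form $\op{tr}(xy)$ on $E$ is an ideal. Its elements satisfy $\op{tr}(x^k)=0$ for all $k\ge1$, so they are nilpotent, and hence the kernel is zero.

Choose a finite set $F\subset\Ga$ such that $\tau(F)$ spans $E$. Then
$$x\mapsto\max_{f\in F}|\op{tr}(x\tau(f))|$$
is a norm on $E$, and is therefore equivalent to $\|\cdot\|$. As $|\op{tr}y|\le(\dim\tau)\,r(y)$, there is a constant $C$ such that each $\ga\in\Ga$ admits an $f\in F$ with
$$\chi(\la(\ga f))\ge\chi(\mu(\ga))-C .$$
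So the numbers $\chi_\alpha(\la(\ga f)-\mu(\ga))$, $\alpha\in\Pi$, have sum at least $-C$. By \eqref{sub}, each of them is at most $\max_{f'\in F}\chi_\alpha(\mu(f'))$. They are thus all bounded independently of $\ga$, and so is $\la(\ga f)-\mu(\ga)$.
\end{proof}

\section{Lower semicontinuity}

As in \cite[Section 3]{DO}, property (L) now follows from the continuity of $\la$.

\begin{prop}[Lower semicontinuity]\label{lower}
Let $\Ga<G$ be finitely generated with reductive Zariski closure. Then {\rm (L)} holds for every sequence $\sigma_n\to\id_\Ga$.
\end{prop}

\begin{proof}
Let $v\in\LC_\Ga$ and $\e>0$. By Lemma \ref{jordan}, there are $t>0$ and $\ga\in\Ga$ with $\|v-t\la(\ga)\|<\e$. For all large $n$ we then have $\|v-t\la(\sigma_n(\ga))\|<\e$, and $t\la(\sigma_n(\ga))$ belongs to $\LC_{\sigma_n(\Ga)}$.
\end{proof}

\section{Almost additivity of the Cartan projection}\label{additive}

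In this section $Q$ is a fixed compact subset of $G$. The starting point is the identity
\begin{equation}\label{rankone}
\|xpy\|\,\|p\|=\|xp\|\,\|py\|,
\end{equation}
valid for square matrices $x,p,y$ with $p$ of rank one. Indeed, if $p=uv^{T}$, then both sides equal $\|xu\|\,\|y^{T}v\|\,\|u\|\,\|v\|$.

\begin{lemma}\label{four}
There is $M>0$ such that for all $\alpha\in\Pi$, $g\in G$ and $x,y\in Q$,
$$\big|\chi_\alpha\big(\mu(xgy)-\mu(xg)-\mu(gy)+\mu(g)\big)\big|\le Me^{-\alpha(\mu(g))}.$$
\end{lemma}

\begin{proof}
Fix $\alpha$ and omit $\tau_\alpha$ from the notation. The quantity to be bounded is
\begin{equation}\label{ratio}
\left|\log\frac{\|xgy\|\,\|g\|}{\|xg\|\,\|gy\|}\right| .
\end{equation}
Choose $R\ge1$ such that $\|z^{\pm1}\|\le R$ for all $z\in Q$. By Theorem \ref{tits} and the singular value decomposition, there is a rank-one matrix $p$ with
$$\|p\|=\|g\|\quad\text{and}\quad\|g-p\|=e^{-\alpha(\mu(g))}\|g\| .$$
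For $x'\in\{1,x\}$ and $y'\in\{1,y\}$, the numbers $\|x'gy'\|$ and $\|x'py'\|$ are both at least $R^{-2}\|g\|$, and they differ by at most $R^2\|g-p\|$. Their logarithms therefore differ by at most $R^4e^{-\alpha(\mu(g))}$. So replacing $g$ by $p$ changes \eqref{ratio} by at most $4R^4e^{-\alpha(\mu(g))}$. By \eqref{rankone}, the result of this replacement is $0$.
\end{proof}

\begin{lemma}\label{super}
Given $c,C>0$ and a $\theta$-adapted form $\phi$, there is $D\ge0$ with the following property. Let $g_1,\dots,g_n\in Q$ satisfy
\begin{equation}\label{gap}
\alpha(\mu(g_{i+1}\cdots g_j))\ge c(j-i)-C\quad\text{for all $\alpha\in\theta$ and $0<i\le j<n$.}
\end{equation}
Then, for $0<m<n$,
$$\phi(\mu(g_1\cdots g_n))\ge\phi(\mu(g_1\cdots g_m))+\phi(\mu(g_{m+1}\cdots g_n))-D .$$
\end{lemma}

Note that $D$ does not depend on $n$, and that \eqref{gap} involves only products of fewer than $n$ factors. This is what allows the lemma to be used in an induction on $n$.

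\begin{proof}
Put $\mu_{i,j}=\mu(g_{i+1}\cdots g_j)$, so that $\mu_{m,m}=0$. Let $\Delta=\mu_{0,n}-\mu_{0,m}-\mu_{m,n}$. Telescoping in both indices gives
$$\Delta=\sum_{i=1}^{m}\sum_{j=m}^{n-1}\big(\mu_{i-1,j+1}-\mu_{i-1,j}-\mu_{i,j+1}+\mu_{i,j}\big).$$
Apply Lemma \ref{four} to each term, with $x=g_i$, $g=g_{i+1}\cdots g_j$ and $y=g_{j+1}$. For $\alpha\in\theta$, the hypothesis \eqref{gap} yields
$$|\chi_\alpha(\Delta)|\le Me^{C}\sum_{i\le m}\sum_{j\ge m}e^{-c(j-i)}=\frac{Me^C}{(1-e^{-c})^2}=:D_0 .$$
Write $\phi=\sum_\beta c_\beta\chi_\beta$. For $\beta\in\Pi-\theta$, we have $c_\beta\le0$ by \eqref{signs} and $\chi_\beta(\Delta)\le0$ by \eqref{sub}, so $c_\beta\chi_\beta(\Delta)\ge0$. Therefore $\phi(\Delta)\ge-D_0\sum_{\alpha\in\theta}|c_\alpha|$.
\end{proof}

\section{Upper semicontinuity}

\subsection*{Openness of linear growth}
We first carry out the induction described in the introduction.

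\begin{proof}[Proof of Theorem \ref{open}]
Let $\Psi=\theta\cup\{\phi\}$, a finite set of $\theta$-adapted forms. By hypothesis there are $c,C>0$ such that
$$\psi(\mu(\ga))>2c|\ga|-C\quad\text{for all $\psi\in\Psi$ and $\ga\in\Ga$.}$$
Let $Q$ be a compact neighborhood of $S$ in $G$. Take $D$ so that Lemma \ref{super} holds for $Q$, $c$, $C$ and every $\psi\in\Psi$, and fix an integer $N\ge(C+D)/c$. Let $\mathcal O$ consist of all $\sigma\in\Hom(\Ga,G)$ such that $\sigma(S)\subset\op{int}Q$ and
\begin{equation}\label{ball}
\psi(\mu(\sigma(\ga)))>2c|\ga|-C\quad\text{for all $\psi\in\Psi$ and $|\ga|\le2N$.}
\end{equation}
These are finitely many open conditions, and $\id_\Ga$ satisfies them.

Fix $\sigma\in\mathcal O$. In view of \eqref{ball}, it suffices to show that
\begin{equation}\label{claim}
\psi(\mu(\sigma(\ga)))\ge c|\ga|+D\quad\text{for all $\psi\in\Psi$ and $|\ga|\ge N$.}
\end{equation}
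We use induction on $n=|\ga|$. For $N\le n\le2N$, the claim follows from \eqref{ball} and the choice of $N$.

Let $n>2N$. Write $\ga=s_1\cdots s_n$ with $s_i\in S$, and put $g_i=\sigma(s_i)\in Q$. Since this word is geodesic, each subword $s_{i+1}\cdots s_j$ has length exactly $j-i$. As $\theta\subset\Psi$, condition \eqref{gap} holds: by \eqref{ball} when $j-i\le2N$, and by the induction hypothesis otherwise. We apply Lemma \ref{super} with $m=N$. Both pieces have length at least $N$ and less than $n$, so for every $\psi\in\Psi$ the induction hypothesis gives
$$\psi(\mu(\sigma(\ga)))\ge(cN+D)+(c(n-N)+D)-D=cn+D .$$
This proves \eqref{claim}.
\end{proof}

\subsection*{Separation by adapted forms}
The next lemma explains why $\W_\theta$ appears in the convexity hypothesis.

\begin{lemma}\label{separate}
Let $\mathcal K\subset\fa$ be a closed convex $\W_\theta$-invariant cone, and let $v\in\fa^+-\mathcal K$. Then some $\theta$-adapted form is non-negative on $\mathcal K$ and negative at $v$.
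\end{lemma}

\begin{proof}
Choose $\phi_0\in\fa^*$ with $\phi_0\ge0$ on $\mathcal K$ and $\phi_0(v)<0$, and fix $u\in\op{int}\fa^+$. All the forms $\phi_0\circ w$, $w\in\W_\theta$, are non-negative on $\mathcal K$. Among those that are negative at $v$, let $\phi$ be one with the least value at $u$. For $\beta\in\Pi-\theta$, the reflection $w_\beta$ in $\ker\beta$ belongs to $\W_\theta$, and
$$\phi\circ w_\beta=\phi-2\frac{\langle\phi,\beta\rangle}{\langle\beta,\beta\rangle}\,\beta .$$
If $\langle\phi,\beta\rangle>0$, this form would be negative at $v$ and smaller than $\phi$ at $u$, contrary to the choice of $\phi$. Hence $\phi$ is $\theta$-adapted.
\end{proof}

\begin{theorem}[Upper semicontinuity]\label{upper}
Let $\Ga<G$ be $\theta$-Anosov and let $\sigma_n\to\id_\Ga$. Every accumulation point $v$ of a sequence $v_n\in\LC_{\sigma_n(\Ga)}$ lies in the closed convex hull $\mathcal K$ of $\W_{\theta\cup\opp(\theta)}\LC_\Ga$. If $\Ga$ is $\theta$-convex, then {\rm (U)} holds.
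\end{theorem}

\begin{proof}
Since $\mu(\ga^{-1})=\opp(\mu(\ga))$ and $|\ga^{-1}|=|\ga|$, the group $\Ga$ is also $(\theta\cup\opp(\theta))$-Anosov. We may thus assume that $\theta=\opp(\theta)$.

Suppose that $v\notin\mathcal K$. Lemma \ref{separate} gives a $\theta$-adapted form $\phi$ with $\phi\ge0$ on $\LC_\Ga$ and $\phi(v)<0$. The vectors $\mu(\ga)/|\ga|$ are bounded, and their accumulation points as $|\ga|\to\infty$ lie in $\LC_\Ga$. Therefore
$$\liminf_{|\ga|\to\infty}\phi(\mu(\ga))/|\ga|\ge0 .$$
Pick $\alpha\in\theta$, and take $\e>0$ so small that $\phi'=\phi+\e\alpha$ is still negative at $v$. The form $\phi'$ is $\theta$-adapted, and by \eqref{anosov} it satisfies the growth hypothesis of Theorem \ref{open}. Hence, for all large $n$, the function $\phi'\circ\mu$ is bounded below on $\sigma_n(\Ga)$, so that $\phi'\ge0$ on $\LC_{\sigma_n(\Ga)}$. This gives $\phi'(v)\ge0$, a contradiction.

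If $\Ga$ is $\theta$-convex, then $\mathcal K=\W_\theta\LC_\Ga$. Each $\W$-orbit meets $\fa^+$ exactly once, so $v\in\mathcal K\cap\fa^+=\LC_\Ga$.
\end{proof}

Proposition \ref{lower} and Theorem \ref{upper} together prove Theorem \ref{main}(1).

\section{Discontinuity without convexity: an example}\label{example}

In this section $G=\SL(4,\R)$, so $\mu(g)$ lists the logarithms of the singular values of $g$ in decreasing order. The simple roots are $\alpha_i(v)=v_i-v_{i+1}$, and we take $\theta=\{\alpha_1,\alpha_3\}$.

As in \cite[Section 7]{DO}, we start from a group all of whose elements have $1$ as a singular value. Instead of passing to Zariski dense deformations, we exchange two axes by a slow rotation. This is a familiar source of discontinuity for matrix products; compare \cite{BM} and \cite{BS}.

Let $F=\langle a,b\rangle$ be a free group and $\kappa:F\to\SL(2,\R)$ a Schottky representation. Then $\kappa$ is faithful and irreducible, and its orbit maps in the hyperbolic plane are quasi-isometric embeddings. So there are $\e,C,T>0$ such that $\ell(\ga):=\log\|\kappa(\ga)\|$ satisfies
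\begin{equation}\label{schottky}
4\e|\ga|-C\le\ell(\ga)\le T|\ga|\quad\text{for all }\ga\in F .
\end{equation}
Let $R_t\in\op{SO}(2)$ be the rotation by the angle $t$. Define block diagonal representations $\rho_t:F\to\SL(4,\R)$ by
$$\rho_t(a)=e^{\e}\kappa(a)\oplus\op{diag}(1,e^{-2\e}),\qquad\rho_t(b)=\kappa(b)\oplus R_t .$$
If $h:F\to\R$ is the homomorphism with $h(a)=\e$ and $h(b)=0$, then
$$\rho_0(\ga)=e^{h(\ga)}\kappa(\ga)\oplus\op{diag}(1,e^{-2h(\ga)}).$$
In particular $\rho_0$ is faithful, and we identify $F$ with $\Ga:=\rho_0(F)$. The following proposition proves Theorem \ref{main}(2).

\begin{prop}
The subgroup $\Ga$ is $\theta$-Anosov and has reductive Zariski closure. The sequence $\sigma_n=\rho_{\pi/(2n)}$ converges to $\id_\Ga$ and violates {\rm (U)}. Consequently, $\Ga$ is not $\theta$-convex.
\end{prop}

\begin{proof}
The space $\R^4$ is a direct sum of irreducible $\Ga$-modules, so the Zariski closure of $\Ga$ is reductive. The logarithms of the singular values of $\rho_0(\ga)$ are
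$$h(\ga)+\ell(\ga),\qquad h(\ga)-\ell(\ga),\qquad0,\qquad-2h(\ga).$$
Since $|h(\ga)|\le\e|\ga|$, the first exceeds each of the others by at least
$$\ell(\ga)-3|h(\ga)|\ge\e|\ga|-C .$$
Thus \eqref{anosov} holds for $\alpha_1$, and hence also for $\alpha_3=\opp(\alpha_1)$. The same list shows that every vector in $\LC_\Ga$ has a zero coordinate.

Clearly $\sigma_n\to\id_\Ga$. Fix $n$ and consider the words $\ga_k=a^kb^na^kb^{-n}$, of length $2k+2n$. The second block of $\sigma_n(b^n)$ is $R_{\pi/2}$, which exchanges the two coordinate axes. Therefore
$$\sigma_n(\ga_k)=e^{2k\e}\kappa(\ga_k)\oplus e^{-2k\e}I_2 .$$
By \eqref{schottky}, along a subsequence of $k\to\infty$ the ratio $\ell(\ga_k)/(2k\e)$ tends to some $x_n\in[4,T/\e]$. Along this subsequence, $\mu(\sigma_n(\ga_k))/(2k\e)$ tends to
$$v_n=(1+x_n,\,-1,\,-1,\,1-x_n)\in\LC_{\sigma_n(\Ga)} .$$
The sequence $v_n$ is bounded, and none of its accumulation points has a zero coordinate. Hence (U) fails. By Theorem \ref{upper}, $\Ga$ cannot be $\theta$-convex.
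\end{proof}

\end{document}
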